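\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\numberwithin{equation}{section}

\title[The minimal speed of invasion]{The minimal speed of invasion for two tissues sharing a pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invasion of one tissue by another in the parabolic-hyperbolic model of contact inhibition. The model has a segregated travelling wave, of speed $c_*$, but the comparison arguments of the Fisher--KPP theory do not apply to it. We prove a sharp isoperimetric-type bound for the production of a family of entropies and deduce that $c_*$ is the minimal speed of invasion: in any dimension and for arbitrary mobilities, the mass of the fitter tissue is asymptotically at least that of a saturated ball of radius $c_*t$. On the line, for equal mobilities and a moderate gap between the homeostatic pressures, we show that a localized tumour develops into a pair of segregated waves, as numerical experiments had indicated.
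\end{abstract}

\maketitle

\textbf{MSC [2020] 35K57, 35C07, 35B40, 35Q92, 26D10}

\section{Introduction}

Two tissues growing in the same region compete for room. In mechanical models of this competition \cite{Basan,BDM,ByD}, cells are carried down the gradient of a pressure created by crowding, and each cell type stops proliferating at its own homeostatic pressure. The type that tolerates the higher pressure is expected to replace the other one. This paper is about how fast it must do so.

The densities $n_1$ of the invader and $n_2$ of the resident obey
\begin{align}
\partial_t n_i&=\Div(\mu_i n_i\nabla p)+n_iG_i(p), & (x,t)&\in\Omega\times(0,\infty),\quad i=1,2, \label{eq:p1}\\
p&=\pi(n),\qquad n=n_1+n_2, \label{eq:p2}
\end{align}
with no flux through $\partial\Omega$ and with initial data $n_i^0\ge0$. The domain is either the \emph{whole space} $\R^d$ or a \emph{channel} $\R\times\omega$, where $\omega\subset\R^{d-1}$ is a bounded Lipschitz domain ($|\omega|=1$ if $d=1$). The mobilities $\mu_i$ are positive constants, and throughout the paper
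\begin{gather}
\pi\in C^2(0,\infty),\quad \pi'>0;\qquad G_i\in C^1(\R),\quad G_i'<0,\quad G_i(P_i)=0; \label{eq:a1}\\
P_i=\pi(\nu_i),\qquad 0<\nu_2<\nu_1. \label{eq:a2}
\end{gather}
We write $\nu(p)$ for the inverse function of $\pi$.

Call $\varphi\colon[P_2,P_1]\to[0,1]$ a \emph{weight} if it is absolutely continuous and nondecreasing, with $\varphi(P_2)=0$ and $\varphi(P_1)=1$. Given a weight, put
\begin{equation*}
\Phi(n)=\int_{\nu_2}^n\varphi(\pi(s))\,ds,\qquad W_1=(1-\varphi)G_1,\qquad W_2=-\varphi G_2 .
\end{equation*}
On $[P_2,P_1]$ both $W_i$ are nonnegative, $W_1$ is nonincreasing and $W_2$ is nondecreasing. A formal calculation shows that the entropy $\int_\Omega(n_1-\Phi(n))\,dx$ grows along solutions at the rate
\begin{equation}\label{eq:D}
\D_\varphi=\int_\Omega\sum_{i=1}^2 n_i\Big(\mu_i\varphi'(p)|\nabla p|^2+W_i(p)\Big)dx .
\end{equation}
We shall bound this production from below in terms of the quantities
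\begin{equation}\label{eq:theta}
\theta=2\nu\sqrt{\varphi'\min(\mu_1W_1,\mu_2W_2)},\qquad
\Theta(s)=\int_{P_2}^s\theta\,dp,\qquad \sigma_\varphi=\Theta(P_1),
\end{equation}
and
\begin{equation*}
\kappa_\varphi=\int_{P_2}^{P_1}\nu\varphi'\,dp=\nu_1-\Phi(\nu_1)\in[\nu_2,\nu_1].
\end{equation*}
One may think of $\sigma_\varphi$ as the least production per unit area of a front, and of $\kappa_\varphi$ as the entropy per unit of invaded volume. Their ratio is a speed, and we set
\begin{equation}\label{eq:cstar}
c_*=\sup_\varphi\frac{\sigma_\varphi}{\kappa_\varphi}.
\end{equation}

Theorem~\ref{th:speed} identifies $c_*$ with the speed of the segregated travelling wave and shows that no invasion is slower. Theorem~\ref{th:line} shows that this wave is selected on the line, under additional assumptions. Both rest on the inequalities of Theorem~\ref{th:ineq}.

\section{Background and discussion}\label{s:back}

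The best known instance of \eqref{eq:p1}--\eqref{eq:p2} is the contact inhibition model of Bertsch, Dal Passo and Mimura \cite{BDM} in the form studied in \cite{BMW,BHIMW}:
\begin{equation}\label{eq:model}
\mu_1=\mu_2=1,\qquad \pi(n)=n,\qquad G_1(p)=\gamma\Big(1-\frac pk\Big),\qquad G_2(p)=1-p,
\end{equation}
with $\gamma>0$ and $k>1$. Bertsch, Mimura and Wakasa \cite{BMW} constructed a \emph{segregated} travelling wave, in which the two tissues occupy complementary half-lines. Bertsch, Hilhorst, Izuhara, Mimura and Wakasa \cite{BHIMW} found overlapping waves with every larger speed. They pointed out the resemblance to the Fisher--KPP equation and reported numerical evidence that the segregated wave describes the large time behaviour of a wide class of solutions. Fronts between incompressible tissues were studied in \cite{Ranft}. Populations with different mobilities were considered in \cite{LLP}, where simulations show fingering of the interface. For the existence theory with equal mobilities we refer to \cite{BDM,BHIM,CFSS,GPS}.

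For the Fisher--KPP equation, the passage from waves to the Cauchy problem is the theorem of Aronson and Weinberger \cite{AW}: every nontrivial population spreads, and it does so at least at the minimal wave speed. The proof is by comparison. No comparison principle is known for general solutions of \eqref{eq:p1}--\eqref{eq:p2}, in which the tissues may be mixed and the interfaces irregular. To our knowledge, both the analogue of the Aronson--Weinberger bound and the selection of the segregated wave have remained open, even for \eqref{eq:model} on the line. We prove the former in every dimension and for all parameters. We prove the latter on the line in a range of parameters which, for \eqref{eq:model}, is $1<k\le2$ with arbitrary $\gamma$.

Neither term of \eqref{eq:D} gives a bound by itself. A very wide front makes the gradient term small, and a very narrow segregated one makes the reaction term small. Their geometric mean, however, controls a weighted total variation of $p$. This observation goes back to Modica and Mortola \cite{MM}. Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR} used a bound of this kind for the burning rate in scalar reaction-diffusion equations. Kondratyev and Vorotnikov \cite{KV} combined it with the coarea formula and an isoperimetric inequality to estimate the entropy production of scalar drift-diffusion-reaction equations, and we use that combination in Section~\ref{s:ineq}. The exact speed is reached by optimizing over a free function, an idea we take from the variational principle of Benguria and Depassier \cite{BD} for scalar fronts. In our setting the optimal weight has an additional feature: the minimum in \eqref{eq:theta} switches from one tissue to the other exactly at the interface of the wave. This is why no information on the mixing of the tissues is needed.

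Every weight gives an explicit estimate. The affine one yields
\begin{equation*}
c_*\ge\frac{2\int_{P_2}^{P_1}\nu(p)\min_{i}\sqrt{\mu_i(P_i-p)G_i(p)}\,dp}{\int_{P_2}^{P_1}\nu(p)\,dp}.
\end{equation*}
If $G_i=g_i(P_i-p)$ and the tissues are nearly incompressible, the right-hand side is close to $(P_1-P_2)/\big((\mu_1g_1)^{-1/2}+(\mu_2g_2)^{-1/2}\big)$, which is the speed of the incompressible front.

\begin{remark}
Some questions are not answered here. We prove no upper bound for the speed when $d\ge2$, when $\mu_1\ne\mu_2$, or when condition \eqref{eq:H} below fails. In Theorem~\ref{th:line} the shifts of the waves are shown to be bounded, but not to converge. We also do not address the existence of solutions with general data. The results hold for every solution in the class defined next.
\end{remark}

\section{Main results}

In the whole space, the reference state is the resident tissue at rest, $(\bar n_1,\bar n_2)=(0,\nu_2)$. In a channel it is $(\nu_1,0)$ for $x_1<0$ and $(0,\nu_2)$ for $x_1>0$. We write $\bar n=\bar n_1+\bar n_2$.

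\begin{definition}
A pair of nonnegative functions $(n_1,n_2)$ on $\Omega$ is a \emph{state} if $\nu_2\le n\le\nu_1$ and $n_i-\bar n_i\in L^1(\Omega)$. Its \emph{invading mass} and its \emph{entropy} are
\begin{equation*}
M=\int_\Omega(n_1-\bar n_1)\,dx,\qquad
\E_\varphi=\int_\Omega\big(n_1-\Phi(n)-\bar n_1+\Phi(\bar n)\big)dx .
\end{equation*}
A \emph{weak solution} is a family of states $(n_1(t),n_2(t))$, $t\ge0$, weakly-$*$ continuous in $L^\infty(\Omega)$, with the following properties. For every $T$, the functions $n_i(t)-\bar n_i$ are bounded in $L^1(\Omega)$ for $t\le T$, and $\nabla p\in L^2(\Omega\times(0,T))$. For all $0\le s<t$ and $\zeta\in C^1_c(\overline\Omega\times[0,\infty))$,
\begin{equation}\label{eq:weak}
\int_\Omega n_i\zeta\,dx\Big|_s^t=\int_s^t\!\!\int_\Omega n_i\big(\partial_t\zeta-\mu_i\nabla p\cdot\nabla\zeta+G_i(p)\zeta\big)dx\,dt' .
\end{equation}
\end{definition}

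\begin{remark}
The range $\nu_2\le n\le\nu_1$ is the natural invariant one, since the total reaction is nonnegative when $n\le\nu_2$ and nonpositive when $n\ge\nu_1$. In \eqref{eq:D} the gradient term is understood to be zero where $\nabla p=0$. With this convention $\D_\varphi\in[0,\infty]$ does not depend on the representative of $\varphi'$.
\end{remark}

Below, $B_1$ is the unit ball, and $C$ denotes constants independent of time.

\begin{theorem}[Minimal speed of invasion]\label{th:speed}
Assume \eqref{eq:a1}--\eqref{eq:a2}.
\begin{enumerate}
\item The supremum in \eqref{eq:cstar} is attained, and $c_*>0$. There is a decreasing bijection $\PP\colon\R\to(P_2,P_1)$ such that
\begin{equation}\label{eq:wave}
n_1=\nu\big(\PP(x_1-c_*t)\big)1_{[x_1<c_*t]},\qquad n_2=\nu\big(\PP(x_1-c_*t)\big)1_{[x_1>c_*t]}
\end{equation}
is a weak solution in every channel.
\item Every weak solution in a channel satisfies
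\begin{equation}\label{eq:channel}
M(t)\ge\nu_1|\omega|\,c_*t-C .
\end{equation}
\item Every weak solution in the whole space with $M(0)>0$ satisfies
\begin{equation}\label{eq:space}
\liminf_{t\to\infty}\frac{M(t)}{t^d}\ge\nu_1|B_1|\,c_*^d .
\end{equation}
If $d=1$, then moreover $M(t)\ge2\nu_1c_*t-C$.
\end{enumerate}
\end{theorem}

The wave \eqref{eq:wave} shows that \eqref{eq:channel} is sharp. In particular, no travelling or pulsating wave in our class, whether overlapping or fingered, is slower than the flat segregated one. Estimate \eqref{eq:space} shows that there is no critical mass for invasion.

\begin{proof}
We rely on the results of Section~\ref{s:ineq} and on the balance laws of Lemma~\ref{lem:balance}. By the latter, $M$ is locally Lipschitz and nondecreasing, and
\begin{equation}\label{eq:bal}
M'=\int_\Omega n_1G_1(p)\,dx,\qquad \E_\varphi(t)-\E_\varphi(s)\ge\int_s^t\D_\varphi\,dt'\quad(s<t).
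\end{equation}
Hence \eqref{eq:EM} reads $M+\tau M'\ge\nu_1\E_\varphi/\kappa_\varphi$, and integration gives
\begin{equation}\label{eq:MfromE}
M(t)\ge e^{-t/\tau}M(0)+\frac{\nu_1}{\kappa_\varphi\tau}\int_0^te^{-(t-s)/\tau}\E_\varphi(s)\,ds .
\end{equation}
It is therefore enough to bound the entropy from below.

In a channel, \eqref{eq:bal} and \eqref{eq:i1} give $\E_\varphi(t)\ge\E_\varphi(0)+\sigma_\varphi|\omega|t$. By \eqref{eq:MfromE},
\begin{equation}\label{eq:anyphi}
M(t)\ge\nu_1|\omega|\frac{\sigma_\varphi}{\kappa_\varphi}\,t-C
\end{equation}
for every weight. Apply this to the wave of Lemma~\ref{lem:wave}, whose speed we denote by $c$ and for which $M(t)=M(0)+\nu_1|\omega|ct$. We get $\sigma_\varphi/\kappa_\varphi\le c$ for all $\varphi$. By Lemma~\ref{lem:weight}, equality holds for the weight $\varphi_*$. Thus $c=c_*$, which proves (1), and \eqref{eq:anyphi} with $\varphi=\varphi_*$ is (2).

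Now let $\Omega=\R^d$. Take $\varphi=\varphi_*$ and drop the subscript, so that $\sigma=c_*\kappa$. Fix $s\in(P_2,P_1)$ and put
\begin{equation*}
V(t)=\big|[p(t)>s]\big|,\qquad A=1/W_1(s).
\end{equation*}
Here $A<\infty$ and $\Theta(s)>0$, because $\varphi_*'>0$ on $(P_2,P_1)$. By \eqref{eq:EV} and $M(t)\ge M(0)$, for almost every $t$ either $A\D\ge M(0)/2$ or $\nu_1V\ge M(0)/2$. In view of \eqref{eq:i2}, $\D$ is bounded below by a positive constant. So $\E(t)\to\infty$ at least linearly.

Fix $\varepsilon\in(0,1)$. By \eqref{eq:EV} again, either $A\D\ge\varepsilon\E$ or $\kappa V\ge(1-\varepsilon)\E$. Once $\E$ is large enough, both alternatives imply
\begin{equation*}
\D\ge(1-\varepsilon)\,\Theta(s)\,d\,|B_1|^{1/d}(\E/\kappa)^{(d-1)/d},
\end{equation*}
the second one through \eqref{eq:i2}. For large $t$, the nondecreasing function $R=(\E/(\kappa|B_1|))^{1/d}$ thus satisfies $R'\ge(1-\varepsilon)\Theta(s)/\kappa$ almost everywhere. Letting $\varepsilon\to0$ and $s\to P_1$, we find $\liminf R(t)/t\ge\sigma/\kappa=c_*$. Together with \eqref{eq:MfromE}, this is \eqref{eq:space}.

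If $d=1$, take $s=b$ (see Lemma~\ref{lem:wave}) and $\varepsilon=1/2$. For large $t$, the first alternative gives $\D\ge2\sigma$, and the second gives $V\ge t/C$. By \eqref{eq:i3}, in either case
\begin{equation}\label{eq:Dline}
\D(t)\ge2\sigma-Ce^{-t/C}.
\end{equation}
Hence $\E(t)\ge2\sigma t-C$, and \eqref{eq:MfromE} gives the last assertion.
\end{proof}

For the second theorem we introduce the death rate of the resident, $f(s)=-sG_2(\pi(s))$, and assume that
\begin{equation}\label{eq:H}
f'(s)\ge\lambda:=-G_2(P_1)\qquad(\nu_2\le s\le\nu_1).
\end{equation}
Since $f'(\nu_2)>0$, this holds whenever $P_1$ is close enough to $P_2$. For \eqref{eq:model} we have $f'(s)=2s-1$ and $\lambda=k-1$, so \eqref{eq:H} means $k\le2$.

\begin{theorem}[Selection of the segregated wave]\label{th:line}
Assume \eqref{eq:a1}--\eqref{eq:a2} and \eqref{eq:H}, and let $\mu_1=\mu_2=\mu$. Consider a weak solution in the whole space $\R$ for which $\partial_xp$ is continuous and bounded on $\R\times[0,T]$ for every $T$. Suppose that $M(0)>0$, that $\sup(n_1^0+n_2^0)<\nu_1$, and that $(n_1^0,n_2^0)=(0,\nu_2)$ for $|x|\ge R_0$. Then:
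\begin{enumerate}
\item $n_1(x,t)=0$ for $|x|\ge c_*t+C$;
\item for all $t\ge0$,
\begin{equation}\label{eq:L1}
\big\|n_1(t)-\nu_11_{[|x|<c_*t]}\big\|_{L^1(\R)}+\big\|n_2(t)-\nu_21_{[|x|>c_*t]}\big\|_{L^1(\R)}\le C;
\end{equation}
\item there are functions $a_\pm(t)=c_*t+O(1)$ such that
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\,\sup_{x\in\R}\Big|p(x,t)-\min\big(\PP(x-a_+(t)),\PP(-x-a_-(t))\big)\Big|=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The data need not be segregated, and the individual densities may be discontinuous. The regularity assumption concerns only the total density. This solves the uniformly parabolic equation \eqref{eq:total} with a bounded source, so the assumption is met when $n_1^0+n_2^0$ is smooth, cf.\ \cite{LSU}. Some localization of $n_1^0$ is needed, as the faster overlapping waves of \cite{BHIMW} indicate.
\end{remark}

\begin{proof}
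Let $\Pi'(s)=\mu s\pi'(s)$ and $g_i(s)=sG_i(\pi(s))$, so that $g_2=-f\le0\le g_1$ on $[\nu_2,\nu_1]$. The total density satisfies
\begin{equation}\label{eq:total}
\partial_tn=\partial_x^2\Pi(n)+S,\qquad S=n_1G_1(p)+n_2G_2(p)\le g_1(n).
\end{equation}

\emph{Step 1: confinement.} Let $X(t)$ be a solution of $X'=-\mu\,\partial_xp(X,t)$, $X(0)=R_0$, provided by Peano's theorem. No mass crosses this curve. Indeed, use in \eqref{eq:weak} a test function rising from $0$ to $1$ on $[X(t),X(t)+\varepsilon]$. The resulting flux tends to zero with $\varepsilon$, because $\partial_xp$ is continuous. The flux through a cutoff at infinity also tends to zero, as in Lemma~\ref{lem:balance}. Thus
\begin{equation*}
\frac d{dt}\int_X^\infty n_1\,dx=\int_X^\infty n_1G_1(p)\,dx,
\end{equation*}
and Gronwall's lemma gives $n_1=0$ for $x>X(t)$. In the same way,
\begin{equation}\label{eq:K}
\frac d{dt}\Big(\int_X^\infty(n-\nu_2)\,dx-\nu_2X\Big)=-\int_X^\infty f(n)\,dx .
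\end{equation}

Put $Z(t)=c_*t+a$ and $N(x,t)=\nu(\PP(x-Z(t)))$. The wave $N$ satisfies \eqref{eq:K} with $Z$ in place of $X$. The difference of the two bracketed quantities is
\begin{equation*}
\Delta(t)=\int_X^Zn\,dx-\int_Z^\infty(N-n)\,dx .
\end{equation*}
Choose $a>R_0$ so large that $n(\cdot,0)\le N(\cdot,0)$ and $\Delta(0)>0$. The former is possible because $\sup n(\cdot,0)<\nu_1$. The latter is possible because $\Delta(0)=\nu_2(a-R_0)-\int_0^\infty(\nu(\PP)-\nu_2)\,dx$.

Suppose that $X\le Z$ on $[0,T]$. Then $S\le g_1(n)$ for $x<Z$ and $S=g_2(n)$ for $x>Z$, while $N$ solves \eqref{eq:total} with the sources $g_1(N)$ and $g_2(N)$ in these regions. So $y=n-N$ satisfies
\begin{equation*}
\partial_ty\le\partial_x^2(\alpha y)+C|y|,\qquad \alpha=\int_0^1\Pi'(N+sy)\,ds .
\end{equation*}
The coefficient $\alpha$ is bounded, bounded away from zero, and Lipschitz in $x$. Also $y_+\le n-\nu_2$ is bounded in $L^2(\R)$. Testing with $y_+$ and applying Gronwall's lemma, we get $n\le N$ on $[0,T]$.

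Now $f(n)\le\lambda n$ because $p\le P_1$, and $f(N)-f(n)\ge\lambda(N-n)$ by \eqref{eq:H}. Therefore
\begin{equation*}
\Delta'=-\int_X^Zf(n)\,dx+\int_Z^\infty\big(f(N)-f(n)\big)dx\ge-\lambda\Delta,
\end{equation*}
and $\Delta(T)>0$. But $X(T)=Z(T)$ would give $\Delta(T)\le0$. So $X$ never reaches $Z$, and $n\le N$ at all times. Repeating the argument after the reflection $x\mapsto-x$, we obtain (1) and the bound
\begin{equation}\label{eq:tail}
\int_{[|x|>c_*t]}(n-\nu_2)\,dx\le C .
\end{equation}

\emph{Step 2: proof of \eqref{eq:L1}.} The bound for $n_1$ follows from (1), from $n_1\le\nu_1$, and from the estimate $M(t)\ge2\nu_1c_*t-C$ of Theorem~\ref{th:speed}. For $n_2$, use $n_2\le\nu_1-n_1$ where $|x|<c_*t$. Elsewhere use $|n_2-\nu_2|\le(n-\nu_2)+n_1$ together with \eqref{eq:tail}. As a consequence of \eqref{eq:L1}, $\max_xp(x,t)\to P_1$.

\emph{Step 3: the profile.} Take $\varphi=\varphi_*$. The density $n_1-\Phi(n)$ is at most $\kappa$, and it is nonpositive where $n_1=0$. So (1) gives $\E(t)\le2\sigma t+C$. Combining this with \eqref{eq:bal} and \eqref{eq:Dline}, we get
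\begin{equation*}
\int_0^\infty|\D-2\sigma|\,dt<\infty .
\end{equation*}
By the De Giorgi--Nash estimate \cite[Ch.~III]{LSU}, $p$ is uniformly continuous on $\R\times[1,\infty)$. Any sequence of times tending to infinity is within $o(1)$ of a sequence along which $\D\to2\sigma$. It is therefore enough to find shifts $a_\pm$ along a sequence of the latter kind. All limits below are taken along such a sequence.

Let $x_0$ be a maximum point of $p$, and let
\begin{equation*}
U=\int_{x_0}^\infty\theta(p)(\partial_xp)_+\,dx+\int_{-\infty}^{x_0}\theta(p)(\partial_xp)_-\,dx
\end{equation*}
measure the failure of $p$ to decrease away from $x_0$. Since $p(\pm\infty)=P_2$, we have $\int\theta(p)|\partial_xp|\,dx=2\Theta(p(x_0))+2U$. Let $w$ be the function of Lemma~\ref{lem:wave}. By Lemma~\ref{lem:weight}, $\min(W_1,W_2)=\varphi'w^2/\mu$ and $\theta=2\nu w\varphi'$. Completing the square in \eqref{eq:D}, we obtain
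\begin{equation*}
\D\ge2\Theta(p(x_0))+2U+Q,\qquad
Q=\int_{[P_2<p<P_1]}\frac{\nu(p)\varphi'(p)}\mu\big(\mu|\partial_xp|-w(p)\big)^2dx .
\end{equation*}
As $\D\to2\sigma$ and $\Theta(p(x_0))\to\sigma$, both $U$ and $Q$ tend to zero.

Choose $a_+>x_0$ with $p(a_+)=b$. Fix $P_2<p_-<b<p_+<P_1$, and let $J$ be the largest interval containing $a_+$ on which $p_-\le p\le p_+$. Eventually $J$ is a compact subinterval of $(x_0,\infty)$. Let $\xi=\PP^{-1}$, so that $\partial_x\xi(p)=-\mu\,\partial_xp/w(p)$. The functions $w$, $\varphi'$ and $\theta$ are bounded away from zero on $[p_-,p_+]$, whence
\begin{equation*}
\int_J\big|\partial_x\xi(p)-1\big|\,dx\le\int_J\Big||\partial_x\xi(p)|-1\Big|\,dx+2\int_J\big(\partial_x\xi(p)\big)_-dx\le C\sqrt{|J|\,Q}+CU .
\end{equation*}
Since $\xi(p)$ is bounded on $J$, this shows first that $|J|$ is bounded, and then that $\xi(p(x))=x-a_++o(1)$ uniformly on $J$. In particular, $p=p_+$ at the left end of $J$ and $p=p_-$ at the right end. On $[x_0,\infty)$ the function $\Theta(p)$ can increase by at most $U$. Hence $p\ge p_+-o(1)$ between $x_0$ and $J$, and $p\le p_-+o(1)$ to the right of $J$.

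The levels $p_\pm$ are arbitrary, so $p-\PP(\cdot-a_+)\to0$ uniformly on $[x_0,\infty)$. Likewise, for a suitable $a_-$, we have $p-\PP(-\,\cdot-a_-)\to0$ uniformly on $(-\infty,x_0]$. Each of the two profiles tends to $P_1$ at $x_0$, and therefore uniformly on the half-line where it is not used. This proves \eqref{eq:conv}.

Finally, \eqref{eq:conv} and \eqref{eq:L1} bound the measure of the symmetric difference of the intervals $(-a_-,a_+)$ and $(-c_*t,c_*t)$ for large $t$. Thus $a_\pm=c_*t+O(1)$.
\end{proof}

\section{Inequality}\label{s:ineq}

This section is concerned with states and does not use the evolution, except for the construction of the wave. The level $b$ and the weight $\varphi_*$ in the last part of the next theorem are defined in Lemmas~\ref{lem:wave} and~\ref{lem:weight}.

\begin{theorem}\label{th:ineq}
Let $(n_1,n_2)$ be a state with $\nabla p\in L^2(\Omega)$, and let $\varphi$ be a weight. In a channel,
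\begin{equation}\label{eq:i1}
\D_\varphi\ge\sigma_\varphi|\omega| .
\end{equation}
In the whole space, if $s\in(P_2,P_1)$ and $|[p>s]|>0$, then
\begin{equation}\label{eq:i2}
\D_\varphi\ge\Theta(s)\,d\,|B_1|^{1/d}\,\big|[p>s]\big|^{(d-1)/d}.
\end{equation}
In the whole space with $d=1$, there is $\delta>0$ independent of the state such that
\begin{equation}\label{eq:i3}
\D_{\varphi_*}\ge2\sigma_{\varphi_*}\Big(1-e^{-\delta|[p>b]|}\Big).
\end{equation}
\end{theorem}

We first construct the wave and the optimal weight, and compare the entropy with the mass. For \eqref{eq:model} the wave is that of \cite{BMW}. We give a proof because we need general coefficients and the bound on $w$.

\begin{lemma}\label{lem:wave}
There are $c>0$, $b\in(P_2,P_1)$ and a continuous function $w$ on $[P_2,P_1]$ with the following properties. Put $I_1=[b,P_1)$, $I_2=(P_2,b]$ and $z=\nu(1-w/c)$. Then $w\in C^1(I_i)$, $z(b)=0$, and
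\begin{equation}\label{eq:z}
0<w(p)\le C|p-P_i|,\qquad z'=\frac{\mu_i\nu G_i}{cw}\qquad\text{on }I_i .
\end{equation}
The function $\xi$ defined by $\xi(b)=0$ and $\xi'=-\mu_i/w$ on $I_i$ maps $(P_2,P_1)$ onto $\R$. With $\PP=\xi^{-1}$ and with $c$ in place of $c_*$, formula \eqref{eq:wave} defines a weak solution in every channel.
\end{lemma}

\begin{proof}
Fix $i$. For $b\in[P_2,P_1]\setminus\{P_i\}$ and $c>0$, solve
\begin{equation}\label{eq:ode}
z'=\frac{\mu_i\nu^2G_i}{c^2(\nu-z)},\qquad z(b)=0,
\end{equation}
from $b$ towards $P_i$. For both values of $i$, the solution increases in this direction and exists as long as $z<\nu$. Call the pair $(b,c)$ \emph{short} if $z$ meets $\nu$ before $P_i$ is reached. Call it \emph{long} if $P_i$ is reached with $z(P_i)<\nu_i$, and \emph{critical} if $P_i$ is reached with $z(P_i)=\nu_i$.

The long pairs form an open set by continuous dependence. So do the short ones: near a point where $G_i\ne0$, as soon as $\nu-z$ is small it decreases at a rate at least $1$. For fixed $b$, large values of $c$ are long. Small values are short, since $|z'|\ge\mu_i\nu|G_i|/c^2$. If $c<c'$, the difference between the solutions for $c$ and $c'$ is positive and increases towards $P_i$. Hence $(b,c')$ is long whenever $(b,c)$ is not short. It follows that there is exactly one critical value $c_i(b)$, with short pairs below it and long pairs above it. By openness, $c_i$ is continuous.

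Along a critical solution, $z$ passes through all values in $[0,\nu_2)$, and $(\nu_2-z)|z'|\le\mu_i\nu^2|G_i|/c^2$. Integrating, we get
\begin{equation*}
c_i(b)^2\le\frac{2\mu_i}{\nu_2^2}\Big|\int_b^{P_i}\nu^2G_i\,dp\Big| .
\end{equation*}
So $c_i(b)\to0$ as $b\to P_i$, whereas $c_1(P_2)>0$ and $c_2(P_1)>0$. Choose $b$ with $c_1(b)=c_2(b)=:c$, join the two critical solutions, and set $w=c(1-z/\nu)$. Then \eqref{eq:ode} is the equation in \eqref{eq:z}.

To bound $w$, regard $y=\nu-z$ as a function of $r=|p-P_i|$ on $I_i$. We have $y(0)=0$, and \eqref{eq:ode} gives $|y'|\le C_0(1+r/y)$. Let $C_1=\max(1,2C_0)$. The function $y-C_1r$ is nonincreasing wherever it is positive, and it vanishes at $r=0$. Hence $y\le C_1r$. This proves \eqref{eq:z} and shows that $\xi$ is onto.

In \eqref{eq:wave}, each tissue moves with velocity $-\mu_i\PP'=w(\PP)$. Its flux in the moving frame is $\nu(w-c)=-cz$. This flux vanishes at the interface, and by \eqref{eq:z} its derivative in $x_1$ is $\nu G_i$. So \eqref{eq:weak} holds. Finally, $\PP'\in L^2(\R)$ because $\PP'$ is bounded and of one sign, and
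\begin{equation*}
\int_{\xi(I_i)}|\PP-P_i|\,dx_1=\int_{I_i}\frac{\mu_i|p-P_i|}{w}\,dp\le C\int_{I_i}|z'|\,dp<\infty .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:weight}
There is a weight $\varphi_*\in C^1(P_2,P_1)$ for which
\begin{equation}\label{eq:opt}
\varphi_*'w^2=\mu_iW_i=\min(\mu_1W_1,\mu_2W_2)>0\qquad\text{on }I_i .
\end{equation}
For this weight $\theta=2\nu w\varphi_*'$ and $\sigma_{\varphi_*}=c\,\kappa_{\varphi_*}$.
\end{lemma}

\begin{proof}
Choose $A_1,A_2>0$ with $A_1+A_2=1$ and $\mu_1G_1(b)A_1=\mu_2|G_2(b)|A_2$. Define
\begin{align*}
1-\varphi_*(p)&=A_1\exp\Big(-\int_b^p\frac{\mu_1G_1}{w^2}\,ds\Big)&&\text{on }I_1,\\
\varphi_*(p)&=A_2\exp\Big(-\int_p^b\frac{\mu_2|G_2|}{w^2}\,ds\Big)&&\text{on }I_2 .
\end{align*}
Since $|G_i|\ge|p-P_i|/C$ and $w\le C|p-P_i|$, the integrals diverge at the endpoints. So $\varphi_*$ is a weight, and $\varphi_*'w^2=\mu_iW_i$ on $I_i$. The functions $\mu_1W_1$ and $\mu_2W_2$ agree at $b$, and the first decreases while the second increases. This gives \eqref{eq:opt}, the continuity of $\varphi_*'$ at $b$, and the formula for $\theta$.

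Put $\chi=1-\varphi_*$ on $I_1$ and $\chi=-\varphi_*$ on $I_2$, so that $\chi G_i=W_i$. By \eqref{eq:z} and \eqref{eq:opt}, $\chi z'=\nu w\varphi_*'/c$. Hence, on each $I_i$,
\begin{equation*}
(\chi z)'=\frac{\nu w\varphi_*'}{c}-\nu\Big(1-\frac wc\Big)\varphi_*'=\frac\theta c-\nu\varphi_*' .
\end{equation*}
The product $\chi z$ vanishes at $P_2$, $b$ and $P_1$. Integration yields $\sigma_{\varphi_*}=c\,\kappa_{\varphi_*}$.
\end{proof}

\begin{lemma}
There is $\tau>0$ such that, for every state and every weight,
\begin{equation}\label{eq:EM}
\E_\varphi\le\frac{\kappa_\varphi}{\nu_1}\Big(M+\tau\int_\Omega n_1G_1(p)\,dx\Big).
\end{equation}
In the whole space, if $s\in(P_2,P_1)$, $W_1(s)>0$ and $\nabla p\in L^2$, then
\begin{equation}\label{eq:EV}
\E_\varphi\le\kappa_\varphi\big|[p>s]\big|+\frac{\D_\varphi}{W_1(s)},\qquad
M\le\nu_1\big|[p>s]\big|+\frac{\D_\varphi}{W_1(s)} .
\end{equation}
\end{lemma}

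\begin{proof}
We have $\Phi\ge0$, $0\le\Phi'\le1$ and $n_1\le\nu_1$. Therefore
\begin{equation*}
n_1-\Phi(n)-\frac{\kappa_\varphi}{\nu_1}n_1=\frac{n_1}{\nu_1}\Phi(\nu_1)-\Phi(n)\le\frac{n_1}{\nu_1}\big(\Phi(\nu_1)-\Phi(n)\big)\le\frac{n_1}{\nu_1}(\nu_1-n),
\end{equation*}
and the left-hand side vanishes at the reference state. Moreover, $G_1(p)\ge g(\nu_1-n)$ for some $g>0$, and $\kappa_\varphi\ge\nu_2$. This proves \eqref{eq:EM} with $\tau=1/(g\nu_2)$.

On $[p>s]$ use $n_1\le\nu_1$ and $n_1-\Phi(n)\le n-\Phi(n)\le\kappa_\varphi$. On $[p\le s]$ use $n_1-\Phi(n)\le n_1\le n_1W_1(p)/W_1(s)$. This proves \eqref{eq:EV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
We may assume that $\D_\varphi<\infty$. Let $h$ be the integrand in \eqref{eq:D}. Apply the inequality of arithmetic and geometric means to each tissue separately, and use $n_1+n_2=\nu(p)$:
\begin{equation}\label{eq:amgm}
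h\ge2\sum_{i=1}^2n_i\sqrt{\mu_i\varphi'(p)W_i(p)}\,|\nabla p|\ge\theta(p)|\nabla p| .
\end{equation}

In a channel, consider the lines parallel to the axis. On almost every such line, $\partial_1p$ is square integrable and $p-\pi(\bar n)$ is integrable. So $p$ is continuous on the line and tends to $P_1$ and $P_2$ at its two ends. Hence $\int\theta(p)|\partial_1p|\,dx_1\ge\sigma_\varphi$, and integration over $\omega$ gives \eqref{eq:i1}.

In the whole space, the sets $[p>r]$ with $r>P_2$ have finite measure. By \eqref{eq:amgm} and the coarea formula,
\begin{equation*}
\D_\varphi\ge\int_{P_2}^s\theta(r)\Per([p>r])\,dr .
\end{equation*}
Each of these sets contains $[p>s]$, so \eqref{eq:i2} follows from the isoperimetric inequality $\Per(E)\ge d|B_1|^{1/d}|E|^{(d-1)/d}$; see \cite{Maggi} for both tools.

It remains to prove \eqref{eq:i3}. Let $d=1$, $\varphi=\varphi_*$, $\sigma=\sigma_{\varphi_*}$, and $F(x)=\int_{-\infty}^xh$. Since $p(-\infty)=P_2$, inequality \eqref{eq:amgm} gives $F(x)\ge\Theta(p(x))$. For $s\ge b$, the monotonicity of $W_1$ and the Cauchy--Schwarz inequality give
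\begin{equation*}
\sigma-\Theta(s)\le C\sqrt{W_1(s)}\int_s^{P_1}\sqrt{\varphi'}\,dp\le C\sqrt{W_1(s)(P_1-s)(1-\varphi(s))}\le CW_1(s).
\end{equation*}
On the set $E=[p>b]$ we have $\mu_2W_2\ge\mu_1W_1$, and so $h\ge W_1(p)/C$. Consequently, for some $\delta>0$, we have $F'\ge2\delta(\sigma-F)$ on $E$, while $F'\ge0$ everywhere. Gronwall's lemma yields
\begin{equation*}
F(x)\ge\sigma\big(1-e^{-2\delta|E\cap(-\infty,x)|}\big).
\end{equation*}
The symmetric bound holds for $\int_x^\infty h$. Choose $x$ that divides $E$ into two parts of equal measure, and add the two bounds.
\end{proof}

\appendix
\section{Balance laws for weak solutions}

The time discretization in the following proof is the standard one of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:balance}
For every weak solution, every weight $\varphi$, and all $0\le s<t$,
\begin{equation*}
M(t)-M(s)=\int_s^t\!\!\int_\Omega n_1G_1(p)\,dx\,dt',\qquad
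\E_\varphi(t)-\E_\varphi(s)\ge\int_s^t\D_\varphi\,dt' .
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is Lipschitz, and fix $\zeta\in C^1_c(\overline\Omega)$ with $\zeta\ge0$. Put $j=\sum_i\mu_in_i\nabla p$ and $S=\sum_in_iG_i(p)$. For times before $s$, replace $n$ by $n(s)$, and replace $j$ and $S$ by zero. Let $j_\varepsilon(r)$ and $S_\varepsilon(r)$ be the averages of $j$ and $S$ over the time interval $(r-\varepsilon,r)$. For almost every $r>s$, the function $\zeta\varphi(p(r))$ belongs to $H^1(\Omega)$. The convexity of $\Phi$ and \eqref{eq:weak} give
\begin{align*}
\int_\Omega\zeta\,\frac{\Phi(n(r))-\Phi(n(r-\varepsilon))}\varepsilon\,dx
&\le\int_\Omega\zeta\varphi(p(r))\frac{n(r)-n(r-\varepsilon)}\varepsilon\,dx\\
&=\int_\Omega\big(-j_\varepsilon\cdot\nabla(\zeta\varphi(p))+S_\varepsilon\zeta\varphi(p)\big)dx .
\end{align*}
Integrate over $r\in(s,t)$ and let $\varepsilon\to0$. On the left use the weak continuity of $n$ and the weak lower semicontinuity of $\int\zeta\Phi(n)$. Subtracting the result from \eqref{eq:weak} for $n_1$, we obtain
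\begin{equation*}
\int_\Omega\zeta\big(n_1-\Phi(n)\big)dx\Big|_s^t\ge\int_s^t\!\!\int_\Omega\Big(\zeta h+\big(\varphi(p)j-\mu_1n_1\nabla p\big)\cdot\nabla\zeta\Big)dx\,dt',
\end{equation*}
where $h$ is the integrand in \eqref{eq:D}.

Now take cutoffs $\zeta_R\uparrow1$ at scale $R$. In the whole space, $|\nabla\zeta_R|\le C/R$, and both $n_1$ and $\varphi(p)\le C(n-\nu_2)$ are bounded in $L^2(\Omega)$ on $[s,t]$. In a channel we let $\zeta_R$ depend on $x_1$ only, and then $\|\nabla\zeta_R\|_{L^2}\to0$. In both cases the terms with $\nabla\zeta_R$ tend to zero. The function $n_1G_1(p)$ and the integrand of $\E_\varphi$ are bounded in absolute value by $C\sum_i|n_i-\bar n_i|$, with $C$ independent of $\varphi$. So we can pass to the limit, both in the last inequality and in \eqref{eq:weak} for $n_1$. This proves the lemma for Lipschitz weights.

For a general weight, apply this to the weights $\varphi_k$ with $\varphi_k'$ proportional to $\min(\varphi',k)$. They converge to $\varphi$ uniformly, and $\varphi_k'\to\varphi'$ almost everywhere. Dominated convergence for the entropy and Fatou's lemma for its production complete the proof.
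\end{proof}

\end{document}
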